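# Exact Inference After Selecting Instruments When the Error Covariance and the Instrument Strength Are Unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mendelian randomization studies often use one dataset both to select instruments and to test the exposure effect. Bi, Kang and Taylor (2019) derived the exact density of the data conditional on selection by randomized sisVIVE. That density involves unknown nuisance parameters, which they removed by a large-sample argument with strong instruments. We remove all of them in finite samples. In the normal instrumental variables model, we give an explicit conditional null density with no unknown parameters. It holds for every instrument strength and every selection rule, provided the rule is run on an arbitrarily small perturbation of the summary statistics. The resulting p-value is exactly uniform given selection and remains asymptotically valid without normality. For sisVIVE it is asymptotically equivalent to the p-value of an oracle who knows the error covariance. We then ask whether the perturbation can be dropped. For randomized sisVIVE it can. For ordinary sisVIVE it cannot in general: every exact test can lose an amount of power that does not vanish as the sample grows.

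## 1 Introduction

### 1.1 Motivation: Selecting Instruments in Mendelian Randomization

Mendelian randomization (MR) uses genetic variants as instrumental variables (IVs) for the effect of an exposure on an outcome. Some variants affect the outcome directly, so investigators screen them with procedures such as sisVIVE (Kang et al., 2016). Many variants are also only weakly associated with the exposure. A test of the exposure effect should account for both the screening and the weakness.

### 1.2 Inferring the Exposure Effect After Selection

Bi, Kang and Taylor (2019), henceforth BKT, proposed to condition on the outcome of the screening. Their Theorem 1 writes the conditional density as the model density times a selection factor. The model density depends on the direct effects $\alpha^*$, the instrument strengths $\gamma^*$ and the error covariance $\Sigma^*$. The theorem therefore gives a test only when all three are known.

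BKT's feasible tests rest on a selective central limit theorem with $\gamma^*$ fixed. In their simulations, the version based on two-stage least squares undercovers when instruments are weak. Their coverage guarantee also requires the screening to catch every invalid instrument.

### 1.3 Prior Work

Exact selective inference is well developed in full exponential families and normal linear models (Fithian et al., 2014; Lee et al., 2016; Tian and Taylor, 2018; Panigrahi et al., 2024); see Neufeld et al. (2026) for a review. The IV model with unknown covariance is a curved family, to which those results do not apply.

With known covariance and no selection, Moreira (2003) obtained exact tests at every instrument strength. His conditional likelihood ratio test is no longer exact once the covariance is estimated, and the correction of Ayyar et al. (2022) is asymptotic. The closest work to ours after BKT is Bi, Kang and Taylor (2020), who treat weak instruments after a pretest of instrument strength. Their feasible tests are also asymptotic.

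A separate literature studies marginal coverage with invalid instruments, either pointwise (Windmeijer et al., 2019; Burman et al., 2026) or allowing for selection errors (Kang et al., 2022; Guo, 2023). These guarantees are not conditional on the selection. Data thinning (Rasines and Young, 2023; Dharamshi et al., 2024, 2025) gives exact conditional inference, but the test discards the information used for selection.

### 1.4 Our Contribution

We prove four results.

1. Theorem 1 gives a finite-sample conditional density free of $\alpha^*$, $\gamma^*$ and $\Sigma^*$, for any selection rule applied to slightly perturbed data.
2. Theorem 2 shows that the resulting test is asymptotically valid without normality, uniformly over rules and instrument strengths. For sisVIVE it loses no power asymptotically.
3. Theorem 3 gives an exact and asymptotically lossless test for BKT's randomized sisVIVE with no perturbation.
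4. Theorem 4 shows that no such test exists in general for unperturbed, nonrandomized sisVIVE.

To our knowledge, these are the first tests after instrument selection that are exact with unknown covariance and asymptotically as powerful as with known covariance. Proofs are in the supplementary materials.

## 2 Instrumental Variables Model

### 2.1 Notation

We observe an outcome $Y\in\mathbb R^n$, an exposure $D\in\mathbb R^n$ and instruments $Z\in\mathbb R^{n\times L}$ of rank $L$. We condition on $Z$ throughout and put $m=n-L$. We write $|\cdot|$ for the Euclidean norm, $\phi_\sigma$ for the $N(0,\sigma^2I)$ density and $P_{Z^\perp}$ for the residual projection. For symmetric matrices, $B\prec C$ means that $C-B$ is positive definite.

### 2.2 Review: Model and Null Hypothesis

The model is
$$
Y_i=Z_i^\top\alpha^*+D_i\beta^*+\delta_i,\qquad D_i=Z_i^\top\gamma^*+\xi_i. \tag{1}
$$
The pairs $(\delta_i,\xi_i)$ are i.i.d. with mean zero and positive definite covariance $\Sigma^*$. They are normal unless we say otherwise. Let $G=(Z^\top Z)^{1/2}$ and
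$$
W=G^{-1}Z^\top(Y,D),\qquad \widehat\Omega=\tfrac1m(Y,D)^\top P_{Z^\perp}(Y,D).
$$
These statistics are sufficient. The $L\times2$ matrix $W$ has mean $M=G(\alpha^*+\beta^*\gamma^*,\ \gamma^*)$ and independent rows whose covariance is the reduced-form covariance $\Omega$. The matrix $m\widehat\Omega$ is Wishart$(m,\Omega)$ and independent of $W$.

For $A\subsetneq\{1,\dots,L\}$, we test
$$
H(A,\beta_0):\quad \beta^*=\beta_0\ \text{ and }\ \alpha_j^*=0\text{ for all }j\notin A .
$$
BKT take $A$ to be the selected set of invalid instruments. We allow any $A$.

Let $k=L-|A|$. Choose an orthogonal matrix $(V_A,V)$ such that $V_A$ spans the columns of $G$ indexed by $A$. The *coordinates* of an $L\times2$ matrix $X$ with columns $X_1,X_2$ are
$$
x=V^\top(X_1-\beta_0X_2),\qquad d=V^\top X_2,\qquad b=V_A^\top X .
$$
They determine $X$, and $x,d\in\mathbb R^k$. Let $\mu$ and $\pi$ be the $x$- and $d$-coordinates of $M$. Let $\Sigma$ be the covariance of a row of $(W_1-\beta_0W_2,\ W_2)$, and put
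$$
\sigma^2=\Sigma_{11},\qquad \rho=\Sigma_{12}/\Sigma_{11},\qquad \tau^2=\Sigma_{22}-\rho^2\sigma^2 .
$$
Under $H(A,\beta_0)$ we have $\mu=0$ and $\Sigma=\Sigma^*$, while $\pi$, $\Sigma$ and the mean of $b$ are unrestricted. The length of $\pi$ measures instrument strength.

### 2.3 Review: Instrument Selection

A *selection rule* is a measurable function of an $L\times2$ matrix $X$ and an independent randomization $\omega$ with known law. It may depend on $Z$. Fix one outcome of the rule that has positive probability. Let $\mathcal E$ be the event that this outcome occurs, and let $w(X)=w(x,d,b)$ be its probability given $X$.

The main example minimizes
$$
\tfrac12|X_1-G\alpha-X_2\beta|^2+\lambda\|\alpha\|_1-\omega^\top(\alpha,\beta)+\tfrac\epsilon2|(\alpha,\beta)|^2 ,\qquad \lambda>0, \tag{2}
$$
with $\mathcal E=\{\operatorname{supp}\widehat\alpha=E,\ \operatorname{sign}\widehat\alpha_E=s_E\}$. With $X=W$, $\omega=0$ and $\epsilon=0$, this is *ordinary sisVIVE*; we take the minimum-norm solution if there are several. With $\epsilon>0$ and an everywhere positive density for $\omega$, it is BKT's *randomized sisVIVE*.

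### 2.4 Review: Test Statistics and the Oracle P-value

Let $\mathbb T$ be $\mathbb R^k\setminus\{0\}$ with a point at infinity added in each direction. We identify it with the punctured closed unit ball through $t\mapsto t/(1+|t|)$.

**Definition 1.** A statistic $S(x,t)$ is *regular* if it extends continuously to $\mathbb R^k\times\mathbb T$ and, for every $t\in\mathbb T$, all level sets of $S(\cdot,t)$ have Lebesgue measure zero.

The Anderson–Rubin statistic $|x|^2$ is regular. So are the signed score $x^\top t/|t|$, its square (Kleibergen, 2002), and Moreira's likelihood ratio
$$
\tfrac12\Big\{|x|^2-|t|^2+\sqrt{(|x|^2-|t|^2)^2+4(x^\top t)^2}\Big\}.
$$

Fix a regular $S$. For a nonnegative integrable function $f$, define
$$
\mathsf P(f,x,\sigma,t)=\frac{\int \mathbb I\{S(x'/\sigma,t)\ge S(x/\sigma,t)\}\,f(x')\,dx'}{\int f(x')\,dx'},
$$
with $0/0=1$.

Suppose $\Sigma$ is known and the rule is applied to $W$, which has coordinates $(x,d,b)$. Then $T=d-\rho x$ is independent of $x$, and $(T,b)$ is complete and sufficient under the null. Combining the conditioning arguments of Moreira (2003) and Fithian et al. (2014) gives the *oracle p-value*
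$$
p_{\rm or}=\mathsf P(f_{\rm or},x,\sigma,T/\tau),\qquad f_{\rm or}(x')=w(x',T+\rho x',b)\,\phi_\sigma(x'). \tag{3}
$$
Under the null, $p_{\rm or}$ is uniform given selection.

### 2.5 Statistical Goal: Exact Conditional Inference

We call a p-value *exact* if, under $H(A,\beta_0)$, it is uniform given $\mathcal E$ for all $\alpha_A^*$, $\gamma^*$ and $\Sigma^*$. A level-$u$ test is exact if its conditional rejection probability equals $u$ at all these parameter values. We seek an exact p-value that agrees with $p_{\rm or}$ in large samples.

### 2.6 Why Not Condition on Sufficient Statistics?

Given $x$, the vector $d$ follows a linear regression with coefficient $\theta=(\pi,\rho)$ and design $H_x=(I_k,\ x)$. The Gram matrix $H_x^\top H_x$ determines $x$. Conditioning on the sufficient statistics of this regression therefore leaves nothing to test.

Our remedy is to add artificial observations until the Gram matrix no longer depends on $x$. Giving up a little information to obtain an exact pivot is an old idea (Scheffé, 1943; Stein, 1945).

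## 3 A Pivotal Conditional Null Distribution

### 3.1 Perturbed Instrument Selection

Assume $n\ge3L+4$, and fix $\kappa\in(0,1]$ and $\eta\in(0,\frac12]$. Draw an $m\times2$ matrix $O$ uniformly among those with orthonormal columns. The matrix $\sqrt m\,O\widehat\Omega^{1/2}$ has i.i.d. $N(0,\Omega)$ rows and is independent of $W$ (see Dharamshi et al., 2025). Let $\Xi$ consist of its first $L$ rows, and put
$$
W^\kappa=W+\kappa\,\Xi,\qquad W^\circ=\kappa W-\Xi .
$$
As in data thinning, these two matrices are independent. Both have row covariance $(1+\kappa^2)\Omega$. **In this section the selection rule is applied to $W^\kappa$.** The perturbation has size $\kappa$ standard errors and does not depend on $A$ or $\beta_0$.

Let $(x,d,b)$ be the coordinates of $W^\kappa$, and let $(x^\circ,d^\circ)$ be the first two coordinates of $W^\circ$.

Multiply the remaining $m-L$ rows by $\sqrt{1+\kappa^2}$ and subtract $\beta_0$ times the second column from the first. Split these rows into blocks of sizes $m_1$ and $m_2$, where
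$$
m_2=\lfloor(m-2L-2)/2\rfloor\ge1,\qquad m_1=m-L-m_2,\qquad m_3=m_1-k-2\ge1 .
$$
Let $e_x,e_d$ be the columns of the first block, and let $e_Q$ be the first column of the second. Put $R=|e_x|$ and $Q=|x|^2+|e_Q|^2$.

### 3.2 Exact Conditional Density

We build a conditioning statistic in three steps.

**Step 1: an auxiliary estimate of $\theta$.** Put
$$
\widehat\rho=e_x^\top e_d/R^2,\qquad \widehat\theta=\big((d^\circ-\widehat\rho x^\circ)/\kappa,\ \widehat\rho\big),\qquad U_0=|e_d-\widehat\rho e_x|^2 .
$$
This is least squares in a regression whose Gram matrix $J$ satisfies
$$
\vartheta^\top J\vartheta=|\kappa\vartheta_1+\vartheta_2x^\circ|^2+R^2\vartheta_2^2,\qquad \vartheta=(\vartheta_1,\vartheta_2)\in\mathbb R^k\times\mathbb R .
$$

**Step 2: a target Gram matrix.** Draw $c$ uniformly from the ball with center $x$ and radius
$$
r(x)=\frac{\eta\kappa R^2}{2(R+|\kappa x-x^\circ|)} .
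$$
Put $\mathcal I=H_c^\top H_c+(1-\eta)J$ and $J_x=\mathcal I-H_x^\top H_x$.

**Lemma 1.** *For every $x$ with $|x-c|\le r(x)$, we have $(1-2\eta)J\prec J_x\prec J$.*

**Step 3: padding the regression.** Draw a point uniformly from the sphere of radius $\sqrt{U_0}$ in $\mathbb R^{m_1-1}$. Let $\nu$ be its first $k+1$ coordinates, and let $U_1$ be the squared norm of the other $m_3$. Put
$$
\theta_x=\widehat\theta+(J_x^{-1}-J^{-1})^{1/2}\nu .
$$
Let $\widetilde\theta=(\widetilde\pi,\widetilde\rho)$ be the minimizer, and $U$ the minimum, of
$$
\vartheta\mapsto|d-H_x\vartheta|^2+(\theta_x-\vartheta)^\top J_x(\theta_x-\vartheta)+U_1 . \tag{4}
$$

The conditioning statistic is $F=(b,x^\circ,R,Q,c,\widetilde\theta,U)$. We also define
$$
\Gamma_x=I-H_x\mathcal I^{-1}H_x^\top=(I+H_xJ_x^{-1}H_x^\top)^{-1}.
$$

**Theorem 1 (Exact conditional density without nuisance parameters).** *Let $n\ge3L+4$. Under $H(A,\beta_0)$, for every selection rule and all $\alpha_A^*,\gamma^*,\Sigma^*$, the density of $(x,d)$ given $F$ and $\mathcal E$ is*
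$$
\begin{aligned}
\ell(x,d\mid F,\mathcal E)\ \propto\ & w(x,d,b)\,(Q-|x|^2)_+^{m_2/2-1}\,\frac{\mathbb I\{|x-c|\le r(x)\}}{r(x)^k}\\
&\times\det(\Gamma_x)^{-1/2}\Big\{U-(d-H_x\widetilde\theta)^\top\Gamma_x^{-1}(d-H_x\widetilde\theta)\Big\}_+^{m_3/2-1}.
\end{aligned}\tag{5}
$$
*Here $a_+^q$ equals $a^q$ if $a>0$ and $0$ otherwise.*

No unknown parameter appears in (5), and the theorem includes $\gamma^*=0$. Let $\widehat f$ be the $x$-marginal of (5). Put $\widehat\sigma^2=Q/(k+m_2)$ and $\widehat\tau^2=U/(k+m_3)$. By the probability integral transform,
$$
p=p_A(\beta_0)=\mathsf P(\widehat f,x,\widehat\sigma,\widetilde\pi/\widehat\tau) \tag{6}
$$
is an exact p-value. The case $w\equiv1$ gives an exact version of the conditional likelihood ratio test with unknown covariance.

### 3.3 Asymptotic Validity and Efficiency

We consider sequences with $n\to\infty$ that satisfy the following condition.

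**(C)** $L$, $A$ and $\beta_0$ are fixed, $\mu$ is bounded, and $\Sigma$ stays in a compact set of positive definite matrices.

The design, the parameters, the error law and the rule may all change with $n$. Condition (C) covers the null and local alternatives, and it does not restrict instrument strength.

**Definition 2.** A sequence of rules is *tame* if there is a $K$ such that, for all $n$ and $\omega$, the set of matrices leading to $\mathcal E$ meets every line in at most $K$ intervals.

Both versions of sisVIVE are tame for all designs and tuning parameters. Indeed, the event is semialgebraic in $(X,G,\lambda,\epsilon,\omega)$, and the fibers of a semialgebraic family have a uniformly bounded number of connected components (van den Dries, 1998, Chapter 3).

Let $\mathcal E_0$ be the selection event when the rule is applied to $W$ with the same $\omega$.

**Theorem 2 (Robustness and efficiency).** *Assume (C), $\kappa\to0$, $\eta\to0$ and $\eta\kappa\sqrt n\to\infty$.*

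*(a) Suppose that either the errors are normal, or the reduced-form errors have bounded fourth moments and $\max_i\{Z_i^\top(Z^\top Z)^{-1}Z_i\}^{1/6}=o(\kappa)$. Under $H(A,\beta_0)$, for every sequence of rules,*
$$
\sup_{u\in[0,1]}|P(p\le u,\ \mathcal E)-uP(\mathcal E)|\to0 .
$$

*(b) Suppose the errors are normal and the rules are tame. Then $P(\mathcal E\triangle\mathcal E_0)\to0$, and $(p-p_{\rm or})\mathbb I(\mathcal E)\to0$ in probability.*

*(c) In the setting of (b), suppose that $\alpha_j^*=0$ for $j\notin A$, $\beta^*>\beta_0$, $|\pi|\to\infty$, and $S$ is the signed score. Let $\varphi_n$ be any tests, possibly using $\Sigma$, whose null rejection probability given $\mathcal E_0$ equals $u$ for all $\alpha_A^*,\gamma^*$ at that $\Sigma$. Then*
$$
P(p\le u,\ \mathcal E)\ge \mathbb E\{\varphi_n\mathbb I(\mathcal E_0)\}-o(1).
$$

When $P(\mathcal E)$ stays away from zero, all three statements hold conditionally on selection. If the leverages are $O(1/n)$, then $\kappa=\eta=n^{-1/7}$ meets every requirement. The fraction $\kappa^2/(1+\kappa^2)$ of information withheld from selection then vanishes, and so does the loss of power. Sample splitting cannot achieve both.

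### 3.4 Sampling Algorithm

Independent draws from (5) are obtained as follows.

1. Draw $x'$ from the density proportional to $(Q-|x'|^2)_+^{m_2/2-1}r(x')^{-k}\,\mathbb I\{|x'-c|\le r(x')\}$.
2. Let $o$ be the first $k$ coordinates of a uniform unit vector in $\mathbb R^{k+m_3}$. Put $d'=H_{x'}\widetilde\theta+\sqrt U\,\Gamma_{x'}^{1/2}o$.
3. Run the rule on the matrix with coordinates $(x',d',b)$, using a fresh $\omega$. Keep the draw if the observed outcome recurs.

For randomized sisVIVE, one can instead express $w$ through BKT's change of variables and use MCMC. Their Jacobian must then be updated with $d'$.

### 3.5 Inference via the Conditional Density

**Corollary 1.** *Let $0<u<1$.*

*(a) If $\operatorname{supp}\alpha^*\subseteq A$, then $\{\beta_0:p_A(\beta_0)>u\}$ covers $\beta^*$ with probability exactly $1-u$ given $\mathcal E$.*

*(b) If at most $s<L$ instruments are invalid, then $\{\beta_0:\max_{|A|=s}p_A(\beta_0)>u\}$ covers $\beta^*$ with probability at least $1-u$ given $\mathcal E$, even if the rule missed invalid instruments.*

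Part (a) restates exactness. Part (b) holds because some $A$ of size $s$ contains $\operatorname{supp}\alpha^*$. This is the union argument of Kang et al. (2022), which applies here because Theorem 1 does not require $A$ to be the selected set.

## 4 Extension: Selection Without Perturbation

Ideally there would be an exact and asymptotically lossless p-value for every rule applied to $W$ itself. We prove that one exists for randomized sisVIVE and that the general statement is false. In this section the rule is applied to $W$.

**Theorem 3 (Exact inference for randomized sisVIVE).** *For every rule, every regular $S$ and every $n\ge L+2$, there is an exact randomized p-value $p^\dagger$, computed from $(W,\widehat\Omega)$, with the following property. Assume (C), and suppose that for all bounded sequences of matrices $z_n,z_n'$ with $z_n-z_n'\to0$,*
$$
\liminf_n w(M+z_n)>0,\qquad w(M+z_n)-w(M+z_n')\to0 . \tag{7}
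$$
*Then $p^\dagger-p_{\rm or}\to0$ in probability.*

*Randomized sisVIVE satisfies (7) in each of the following regimes.*

*(i) Weak instruments: $Z$ is scaled so that $Z^\top Z$ has a positive definite limit, and $\alpha^*,\beta^*,\gamma^*,\lambda,\epsilon$ and the law of $\omega$ are fixed.*

*(ii) Strong instruments, with BKT's scaling: $Z^\top Z/n\to\Lambda\succ0$, $\lambda/\sqrt n\to\lambda_0\in(0,\infty)$, $\epsilon=o(\sqrt n)$, and $\omega/\sqrt n$ has a fixed law. Moreover $\beta^*\to\beta_0$, and $\alpha^*,\gamma^*$ are fixed with $\gamma^*_{E^C}\ne0$, $\operatorname{supp}\alpha^*\subseteq E$ and $\operatorname{sign}\alpha_j^*=s_j$ on $\operatorname{supp}\alpha^*$.*

The proof follows Wijsman (1958) in producing statistics with null mean zero from a differential operator. The work lies in making these statistics reproduce the oracle while every probability stays in $[0,1]$.

**Theorem 4 (A price for exactness with ordinary sisVIVE).** *Let $L\ge2$, $n\ge L+2$ and $Z^\top Z=I$. Consider ordinary sisVIVE with fixed $\lambda$, and let $A=E$ with $|E|=L-1$. Fix $u\in(0,1)$ and an alternative $(M,\Sigma)$ with $\mu\ne0$ and $\rho\ne0$. There is a constant $c_0>0$, not depending on $n$, such that every exact level-$u$ test has conditional power at least $c_0$ below that of the oracle test with $S(x,t)=\operatorname{sign}(\mu)\,x$.*

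The proof shows that an exact test must also be exact given the sign of the remaining first-stage estimate. By Theorem 2(b), a vanishing perturbation of the selection step removes the loss.

*Remark.* A conservative test is available for every unperturbed rule by the method of Berger and Boos (1994). Let $\mathcal C$ be a $1-\varepsilon$ confidence region for $\Sigma$ based on $\widehat\Omega$. Since $\widehat\Omega$ is independent of $(W,\omega)$, this region keeps its coverage given $\mathcal E$. Hence $\varepsilon+\sup_{\Sigma\in\mathcal C}p_{\rm or}$ is a valid conditional p-value. Theorem 4 concerns exact tests only.

## 5 Discussion

In the normal IV model, inference after instrument selection can be exact with all nuisance parameters unknown and arbitrarily weak instruments. The method uses only $n$ and the cross-products of $Z$, $Y$ and $D$. It therefore applies to one-sample summary data, provided $Y^\top D$ is reported.

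There are several limitations. Exactness requires normal homoskedastic errors and a rule that sees the outcome and exposure only through $W^\kappa$ or $W$. The p-values are randomized. The efficiency results fix $L$ and concern local alternatives, and we have not studied finite-sample power numerically. Theorem 3 is an existence result: its construction can be uninformative for small $n$ and against distant alternatives. The procedure intended for use is (6).

---

# SUPPLEMENTARY MATERIALS

## 6 Proof of the Exact Conditional Density

**Proof of Lemma 1.** Write $r=r(x)$, $\Delta=|\kappa x-x^\circ|$ and $a=\kappa\vartheta_1+\vartheta_2x^\circ$. Then
$$
|H_x\vartheta|^2-|H_c\vartheta|^2=\vartheta_2(x-c)^\top\{2a/\kappa+\vartheta_2(x+c-2x^\circ/\kappa)\}.
$$
We have $|x+c-2x^\circ/\kappa|\le r+2\Delta/\kappa$. Also $2|\vartheta_2||a|\le\vartheta^\top J\vartheta/R$ and $\vartheta_2^2\le\vartheta^\top J\vartheta/R^2$. The absolute value of the display is therefore at most $\vartheta^\top J\vartheta$ times
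$$
\frac{r(R+2\Delta)}{\kappa R^2}+\frac{r^2}{R^2}\le\frac{\eta(R+2\Delta)}{2(R+\Delta)}+\frac{\eta R}{4(R+\Delta)}<\eta .
$$
Since $J_x=(1-\eta)J-(H_x^\top H_x-H_c^\top H_c)$, the lemma follows. ∎

**Proof of Theorem 1.** Put $\sigma_\kappa^2=(1+\kappa^2)\sigma^2$ and $\tau_\kappa^2=(1+\kappa^2)\tau^2$. We first ignore selection and condition on $\mathcal X=(b,x,x^\circ,e_x,e_Q,c)$.

Under the null, $d$, $d^\circ$ and $e_d$ are then independent and normal with covariance $\tau_\kappa^2I$. Their means are $H_x\theta$, $\kappa\pi+\rho x^\circ$ and $\rho e_x$. Hence $d$, $\widehat\theta\sim N(\theta,\tau_\kappa^2J^{-1})$ and $U_0\sim\tau_\kappa^2\chi^2_{m_1-1}$ are independent. The point drawn in Step 3 is therefore $N(0,\tau_\kappa^2I)$ and independent of $(d,\widehat\theta)$. It follows that
$$
d\sim N(H_x\theta,\tau_\kappa^2I),\qquad J_x^{1/2}\theta_x\sim N(J_x^{1/2}\theta,\tau_\kappa^2I),\qquad U_1\sim\tau_\kappa^2\chi^2_{m_3},
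$$
independently.

Regard $U_1$ as the sum of squares of $m_3$ observations whose design rows are zero. Then (4) is least squares in a normal linear model with $k+m_3$ residual degrees of freedom and Gram matrix
$$
H_x^\top H_x+J_x=\mathcal I .
$$
So $\widetilde\theta\sim N(\theta,\tau_\kappa^2\mathcal I^{-1})$, $U\sim\tau_\kappa^2\chi^2_{k+m_3}$ and the direction of the residual vector are independent. That direction is uniform in the residual space.

The first $k$ residuals are $d-H_x\widetilde\theta$, and the corresponding block of the residual projection is $\Gamma_x$. Given $(\mathcal X,\widetilde\theta,U)$, the vector
$$
o=U^{-1/2}\Gamma_x^{-1/2}(d-H_x\widetilde\theta)
$$
is thus distributed as $k$ coordinates of a uniform unit vector in $\mathbb R^{k+m_3}$. Its density is proportional to $(1-|o|^2)_+^{m_3/2-1}$. So the second line of (5) is the density of $d$ given $(x,F)$, up to a factor depending only on $U$.

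The law of $(\widetilde\theta,U)$ given $\mathcal X$ depends on $\mathcal X$ only through $\mathcal I$, which is a function of $(c,x^\circ,R)$. Hence the law of $x$ given $F$ equals its law given $(b,x^\circ,R,Q,c)$.

The vector $(x,e_Q)$ is $N(0,\sigma_\kappa^2I)$ and independent of $(b,x^\circ,R)$. So the density of $x$ given $(b,x^\circ,R,Q)$ is proportional to $(Q-|x|^2)_+^{m_2/2-1}$. Conditioning on $c$ multiplies it by $r(x)^{-k}\mathbb I\{|x-c|\le r(x)\}$.

Finally, $P(\mathcal E\mid x,d,F)=w(x,d,b)$. Bayes' rule gives (5). ∎

## 7 Proof of the Asymptotic Properties

### 7.1 A Stability Lemma

**Lemma 2.** *Assume (C). Let $x=O_p(1)$ and let $t$ be tight in $\mathbb T$. Let $f,\widehat f$ be random nonnegative functions with $f\le\phi_{\sigma_n}$, where $\sigma_n/\sigma\to1$. Suppose that $\|\widehat f-f\|_1$, $\widehat x-x$, $\widehat\sigma-\sigma$ and the distance from $\widehat t$ to $t$ in $\mathbb T$ are all $o_p(1)$. Then*
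$$
\Big(\int f\Big)\,\big|\mathsf P(\widehat f,\widehat x,\widehat\sigma,\widehat t)-\mathsf P(f,x,\sigma,t)\big|=o_p(1).
$$

**Proof.** Let $\widehat C$ and $C$ be the sets over which the two numerators integrate. The left side is at most
$$
2\|\widehat f-f\|_1+2\int_{C\triangle\widehat C}\phi_{\sigma_n}.
$$
By uniform continuity on compact sets, the two statistics differ by $o_p(1)$ uniformly over bounded $x'$. The two thresholds also differ by $o_p(1)$.

It remains to show that the normal measure of $\{x':|S(x',t)-a|\le\varepsilon\}$ tends to zero with $\varepsilon$, uniformly over $(a,t)$ in compact subsets of $\mathbb R\times\mathbb T$. If it did not, a convergent subsequence and the reverse Fatou lemma would produce a level set of positive measure. This contradicts regularity. ∎

If $T$ is normal with covariance $\tau^2I$ and arbitrary mean, then $T/\tau$ is tight in $\mathbb T$. If also $\widehat T=T+o_p(1)$ and $\widehat\tau=\tau+o_p(1)$, then the distance from $\widehat T/\widehat\tau$ to $T/\tau$ in $\mathbb T$ is $o_p(1)$.

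### 7.2 Proof of Theorem 2

We use two published facts.

- *Yurinskii's coupling* (Pollard, 2002, Chapter 10, Theorem 10). Let $X_i$ be independent centered vectors in $\mathbb R^q$, and let $a>0$. Put $B=qa^{-3}\sum_i\mathbb E|X_i|^3$. Then $\sum_iX_i$ can be coupled with a centered normal vector of the same covariance so that their distance exceeds $3a$ with probability at most $C_0B(1+|\log B|/q)$. The constant $C_0$ is universal.
- For fixed $L$, the first $L$ rows of $\sqrt m\,O$ converge in total variation to a standard normal matrix (Diaconis et al., 1992).

For nonnormal errors, define $p$ arbitrarily when $\widehat\Omega$ is singular. This event has vanishing probability.

**Step 1: a normal comparison model.** There is a normal matrix $W^N$ with the mean and covariance of $W$ such that $W-W^N=o_p(\kappa)$. For normal errors, take $W^N=W$. Otherwise let $h_i=Z_i^\top(Z^\top Z)^{-1}Z_i$. The third moments of the summands of $W-M$ add to at most
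$$
C\sum_ih_i^{3/2}\le CL\max_ih_i^{1/2}=o(\kappa^3),
$$
so Yurinskii's coupling applies. From now on, $T$ is the value of $d-\rho x$ computed from $W^N$.

Write $W^\kappa=W^N+\kappa\Xi'$, where $\Xi'=\Xi+(W-W^N)/\kappa$. We have $\widehat\Omega=\Omega+O_p(n^{-1/2})$, and $O$ is independent of the data and of $W^N$. By the second fact, the law of $(W^N,\Xi')$ is within $o(1)$ in total variation of the law under which $\Xi'$ is independent of $W^N$ and has i.i.d. $N(0,\Omega)$ rows.

Under that law, given $(T,b)$, we have $x\sim N(\mu,\sigma_\kappa^2I)$ and $d=T+\rho x+\kappa\tau g$, where $g$ is an independent standard normal vector. Define
$$
f_\kappa(x')=\phi_{\sigma_\kappa}(x')\,\mathbb E_g\,w(x',T+\rho x'+\kappa\tau g,b),\qquad p_\kappa=\mathsf P(f_\kappa,x,\sigma,T/\tau).
$$
In the comparison model, $p_\kappa$ is uniform given $\mathcal E$ when $\mu=0$. For bounded $\mu$, the Cauchy–Schwarz inequality gives $P(\mathcal E\mid T,b)\le C(\int f_\kappa)^{1/2}$ in that model. Hence, in the actual model,
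$$
P\Big(\mathcal E,\ \int f_\kappa\le\varepsilon\Big)\le C\sqrt\varepsilon+o(1). \tag{8}
$$

**Step 2: the padded regression.** Represent $O$ as an orthonormalized standard normal matrix. This gives
$$
R^2/m_1=\sigma^2+o_p(1),\quad Q/m_2=\sigma^2+o_p(1),\quad U_1/m_3=\tau^2+o_p(1),\quad \widehat\rho=\rho+O_p(n^{-1/2}).
$$
Also $x$, $x^\circ$, $\nu$ and $\Xi$ are $O_p(1)$.

Put $r_0=\eta\kappa R/2$, which tends to infinity in probability. Then $r_0/r(x')=1+|\kappa x'-x^\circ|/R$. Also $|c-x|\le r_0|B|$, where $B$ is uniform in the unit ball. So, with probability tending to one, $|x'-c|\le r(x')$ holds throughout any given bounded set.

A direct computation gives
$$
H_{x'}J^{-1}H_{x'}^\top=\kappa^{-2}\{I+(\kappa x'-x^\circ)(\kappa x'-x^\circ)^\top/R^2\}.
$$
By Lemma 1 and $\eta\to0$, uniformly over bounded $x'$,
$$
\Gamma_{x'}=\kappa^2\{I+o_p(1)\}. \tag{9}
$$
Lemma 1 also gives $|J^{1/2}(\theta_x-\widehat\theta)|=O_p(\sqrt\eta)$. Therefore $H_x(\theta_x-\widehat\theta)=o_p(1/\kappa)$.

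Let $(\zeta_x,\zeta_d,\zeta_b)$ be the coordinates of $\Xi$. The definitions and the normal equations for (4) give
$$
d-H_x\widehat\theta=\frac{1+\kappa^2}{\kappa}(\zeta_d-\widehat\rho\zeta_x),\qquad d-H_x\widetilde\theta=\Gamma_x(d-H_x\theta_x),
$$
$$
U-U_1=(d-H_x\theta_x)^\top\Gamma_x(d-H_x\theta_x).
$$
Consequently $U-U_1=O_p(1)$, and
$$
H_x\widetilde\theta=d-\kappa(\zeta_d-\rho\zeta_x)+o_p(\kappa)=T+\rho x+o_p(\kappa).
$$
By (4), $|J_x^{1/2}(\widetilde\theta-\theta_x)|^2\le U-U_1$. Hence $R|\widetilde\rho-\widehat\rho|\le|J^{1/2}(\widetilde\theta-\widehat\theta)|=O_p(1)$, and so $\widetilde\rho=\rho+o_p(\kappa)$. Uniformly over bounded $x'$, we obtain
$$
H_{x'}\widetilde\theta=T+\rho x'+o_p(\kappa). \tag{10}
$$

**Step 3: the reference distribution.** Let $\ell_0$ be the probability density (5) with $w\equiv1$. Its $x$-marginal is proportional to
$$
(1-|x'|^2/Q)_+^{m_2/2-1}\,(1+|\kappa x'-x^\circ|/R)^k\,\mathbb I\{|x'-c|\le r(x')\}.
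$$
By dominated convergence along almost surely convergent subsequences, this marginal is within $o_p(1)$ of $\phi_{\sigma_\kappa}$ in $L^1$.

Given $x'$, we have $d'=H_{x'}\widetilde\theta+\sqrt U\,\Gamma_{x'}^{1/2}o$. The vector $\sqrt{m_3}\,o$ tends to a standard normal vector in total variation. By (9) and (10), the law of $(d'-T-\rho x')/\kappa$ is within $o_p(1)$ of $N(0,\tau^2I)$ in total variation, uniformly over bounded $x'$.

Normalize $\widehat f$ as $\widehat f(x')=\int w(x',d',b)\ell_0(x',d')\,dd'$. Since $0\le w\le1$, we get $\|\widehat f-f_\kappa\|_1=o_p(1)$ for every sequence of rules. Also $\widetilde\pi=T+o_p(1)$, $\widehat\sigma=\sigma+o_p(1)$ and $\widehat\tau=\tau+o_p(1)$. Lemma 2 and (8) give
$$
(p-p_\kappa)\,\mathbb I(\mathcal E)=o_p(1).
$$
Together with Step 1, this proves (a).

**Step 4: proof of (b).** Let $C$ be a set that meets every line in at most $K$ intervals. Let $X$ be a normal matrix with independent rows of covariance $\Omega$, and let $z$ be fixed. Condition on the line through $X$ in direction $z$. The conditional density is bounded, so
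$$
P\{\mathbb I(X\in C)\ne\mathbb I(X+z\in C)\}\le C'K|z| . \tag{11}
$$

Taking $X=W$ and the independent shift $\kappa\Xi$ gives $P(\mathcal E\triangle\mathcal E_0)\to0$.

Next let $X$ have coordinates $(x',T+\rho x',b-\kappa\zeta_b)$, where $x'\sim\phi_\sigma$ is drawn independently. Use the independent shift $(0,\kappa\tau g,\kappa\zeta_b)$. Then (11) and $\sigma_\kappa/\sigma\to1$ give $\mathbb E\|f_\kappa-f_{\rm or}\|_1\to0$. Lemma 2 and (8) give $(p_{\rm or}-p_\kappa)\mathbb I(\mathcal E)=o_p(1)$, which proves (b).

**Step 5: proof of (c).** With $\Sigma$ fixed, $(T,b)$ computed from $W$ is complete and sufficient under the null. So $\varphi_n$ has level $u$ given $(T,b)$ and $\mathcal E_0$.

Here $\mu=(\beta^*-\beta_0)\pi$. By the Neyman–Pearson lemma, the most powerful such test rejects for large $\pi^\top x$. Its p-value $p_{\rm NP}$ is (3) with $T/\tau$ replaced by the point at infinity in direction $\pi$.

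Since $T=\pi+O_p(1)$ and $|\pi|\to\infty$, these two points are at distance $o_p(1)$ in $\mathbb T$. Lemma 2 and the analogue of (8) for $f_{\rm or}$ give $(p_{\rm or}-p_{\rm NP})\mathbb I(\mathcal E_0)=o_p(1)$. By Cauchy–Schwarz against the null, $P(|p_{\rm NP}-u|\le\varepsilon,\ \mathcal E_0)\le C\sqrt\varepsilon$. Part (b) now gives
$$
P(p\le u,\ \mathcal E)=P(p_{\rm NP}\le u,\ \mathcal E_0)+o(1).\qquad\blacksquare
$$

## 8 Proofs for Selection Without Perturbation

In this section $(x,d,b)$ are the coordinates of $W$. Let $v$ be the estimate of $\Sigma$ obtained from $\widehat\Omega$. Thus $mv$ is Wishart$(m,\Sigma)$ and independent of $W$. Define $\sigma_v,\rho_v,\tau_v$ from $v$ as $\sigma,\rho,\tau$ are defined from $\Sigma$.

### 8.1 Proof of Theorem 3

**Step 1: statistics with null mean zero.** Let $\Psi(x,d,b,v)\in\mathbb R^k$ be smooth and bounded with bounded derivatives. Suppose it vanishes unless $x$ lies in a bounded set and $v$ lies in a compact set of positive definite matrices. Under the null, integration by parts in $x$ at fixed $T$ gives
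$$
\sigma^{-2}\mathbb E(x^\top\Psi)=\mathbb E(\operatorname{div}_x\Psi+\rho\operatorname{div}_d\Psi). \tag{12}
$$

The density of $(v_{11},v_{12},v_{22})$ is proportional to $(\det v)^{(m-3)/2}\exp\{-\frac m2\operatorname{tr}(\Sigma^{-1}v)\}$. Define the operators
$$
\mathcal K_{ij}=\Big(1-\frac3m\Big)(v^{-1})_{ij}+\frac{1+\mathbb I(i=j)}{m}\,\frac{\partial}{\partial v_{ij}} .
$$
For scalar functions $\psi$ of the same kind as $\Psi$, integration by parts gives $\mathbb E(\mathcal K_{ij}\psi)=(\Sigma^{-1})_{ij}\mathbb E\psi$. This is the Stein–Haff identity (Haff, 1979). Put
$$
\mathcal D_m\Psi=(\mathcal K_{11}\mathcal K_{22}-\mathcal K_{12}^2)(x^\top\Psi)-\mathcal K_{22}\operatorname{div}_x\Psi+\mathcal K_{12}\operatorname{div}_d\Psi .
$$
We have $\det\Sigma^{-1}=\sigma^{-2}\tau^{-2}$, $(\Sigma^{-1})_{22}=\tau^{-2}$ and $(\Sigma^{-1})_{12}=-\rho\tau^{-2}$. So (12) gives
$$
\mathbb E\,\mathcal D_m\Psi=0\quad\text{at every null parameter value.} \tag{13}
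$$

Now use the variables $(x,y)$, where $y=(t,b,v)$ and $t=d-\rho_vx$. Let $\operatorname{div}$ denote divergence in $x$ at fixed $y$. Dropping the terms of $\mathcal D_m$ that carry a factor $1/m$ leaves
$$
\mathcal D\Psi=-\frac{\operatorname{div}(\phi_{\sigma_v}\Psi)}{\tau_v^2\,\phi_{\sigma_v}} .
$$

**Step 2: the vector fields.** Fix an integer $N\ge2$ and put $h=N^{-2}$. Distances below are taken in the variables $(x,y)$. Let
$$
f(x,y)=w(x,t+\rho_vx,b)\,\phi_{\sigma_v}(x).
$$

Suppose $t\ne0$ and the eigenvalues of $v$ lie in $[1/N,N]$. Let $B(y)$ be the largest integer $B\in[1,N]$ such that $w\ge1/N$ at all points at distance less than $h$ from $[-B,B]^k\times\{y\}$. For $x$ in this cube, let $f^-(x,y)$ be the infimum of $f$ over the open $h$-ball about $(x,y)$. In all other cases, including when no such $B$ exists, put $f^-=0$. Infima over open neighborhoods are upper semicontinuous, so these functions are measurable.

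For $j=1,\dots,N$, let $C_j(y)$ be the set of $x$ for which
$$
\mathsf P\big(f^-(\cdot,y),x,\sigma_v,t/\tau_v\big)\in\Big(\frac{j-1}N,\frac jN\Big].
$$
Put $g_j=f^-\,\{\mathbb I(x\in C_j(y))-1/N\}$. Then $\int g_j\,dx=0$ for every $y$, and $\sum_jg_j=0$ almost everywhere.

Let $g_{j,i}$ be the average of $g_j$ over the first $i$ coordinates of the cube. Thus $g_{j,0}=g_j$ and $g_{j,k}=0$. On the cube, define the $i$th component of $\Phi_j$ as the integral of $g_{j,i-1}-g_{j,i}$ in the $i$th coordinate from $-B(y)$ to $x_i$. Off the cube, put $\Phi_j=0$.

The $i$th component vanishes at $x_i=\pm B(y)$. Hence $\operatorname{div}\Phi_j=g_j$ in the sense of distributions. Moreover $\sum_j\Phi_j=0$ almost everywhere, and $\Phi_j$ is bounded in terms of $N$ and $L$ alone.

Let a bar denote convolution in $(x,y)$ with a fixed smooth probability density compactly supported in the open $h$-ball. Put
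$$
\Psi_j=-(1-1/N)\,\tau_v^2\,\overline\Phi_j/\phi_{\sigma_v}.
$$
These fields satisfy the requirements of Step 1, and $w\ge1/N$ on their supports. Their derivatives of each order are bounded independently of $w$. Therefore
$$
\mathcal D\Psi_j=(1-1/N)\,\overline g_j/\phi_{\sigma_v},\qquad |\mathcal D_m\Psi_j-\mathcal D\Psi_j|\le C(N,L)/m .
$$

**Step 3: the exact p-value.** Let $N$ be the largest integer in $[2,m]$ with $C(N,L)/m\le N^{-4}$. If there is none, let $p^\dagger$ be an independent uniform variable. Note that $N\to\infty$ as $m\to\infty$. Reading the ratios as zero off the support of $\Psi_j$, put
$$
q_j=\frac1N+\frac{\mathcal D_m\Psi_j}{w},\qquad q_j^\infty=\frac1N+\Big(1-\frac1N\Big)\frac{\overline g_j}{f}.
$$
Then $|q_j-q_j^\infty|\le N^{-3}$.

By construction, $f^-(x',y')\le f(x,y)$ whenever the two points are at distance less than $h$. So $\overline g_j\ge-f/N$, and $q_j^\infty\ge N^{-2}$. Hence $q_j\ge0$. Also $\sum_jq_j=1$.

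Draw an index $j$ with probability $q_j$, and then draw $p^\dagger$ uniformly from $((j-1)/N,\ j/N]$. By (13), under the null,
$$
P(\text{index}=j,\ \mathcal E)=\mathbb E(wq_j)=P(\mathcal E)/N .
$$
So $p^\dagger$ is exact.

**Step 4: agreement with the oracle.** Replacing $q_j$ by $q_j^\infty$ changes the law of the index by at most $N^{-2}$ in total variation.

The probabilities $q_j^\infty$ describe the following mechanism. Draw $(x',y')$ by perturbing $(x,y)$ with the smoothing density. With probability
$$
a=(1-1/N)\,f^-(x',y')/f(x,y),
$$
report the $j$ for which $x'\in C_j(y')$. Otherwise report a uniform index.

Under (C), $y'=(T,b,\Sigma)+o_p(1)$. For bounded $x''$, the point $(x'',y')$ corresponds to a matrix at distance $O_p(1)$ from $M$. So (7) implies the following, in probability:

- $B(y')\to\infty$;
- $f^-(\cdot,y')/f_{\rm or}\to1$ uniformly on bounded sets, and $a\to1$;
- $\int f_{\rm or}$ is bounded away from zero.

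Both $f^-(\cdot,y')$ and $f_{\rm or}$ are dominated by normal densities, so their $L^1$ distance is $o_p(1)$. With probability tending to one, $p^\dagger$ is within $1/N$ of $\mathsf P(f^-(\cdot,y'),x',\sigma_{v'},t'/\tau_{v'})$. By Lemma 2, this equals $p_{\rm or}+o_p(1)$.

**Step 5: randomized sisVIVE satisfies (7).** Put $\mathbb X=(G,W_2)$. As in BKT, the Karush–Kuhn–Tucker conditions show that $\mathcal E$ occurs exactly when
$$
\omega=\mathbb X^\top\{\mathbb X(\alpha,\beta)-W_1\}+\lambda(\varsigma,0)+\epsilon(\alpha,\beta) \tag{14}
$$
for some $(\alpha,\beta,\varsigma)$ with $\alpha_{E^C}=0$, $\varsigma_E=s_E$, $\|\varsigma_{E^C}\|_\infty\le1$ and $s_j\alpha_j>0$ for $j\in E$. The right side is affine in $(\alpha_E,\beta,\varsigma_{E^C})$. Take $W=M+z_n$ with $z_n\to z$.

In regime (i), this affine map converges to a limit, which is invertible because $\epsilon,\lambda>0$.

In regime (ii), divide (14) by $\sqrt n$ and use the variables $\sqrt n(\alpha_E-\alpha_E^*,\ \beta-\beta^*)$. We have
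$$
\mathbb X/\sqrt n\to\Lambda^{1/2}(I,\gamma^*),\qquad \mathbb X(\alpha^*,\beta^*)-W_1\to\beta_0z_2-z_1 .
$$
Since $\gamma^*_{E^C}\neq0$, the columns of $(I,\gamma^*)$ indexed by $E$, together with its last column, are linearly independent. So the affine map again has an invertible limit. The sign constraints disappear in the limit for $j\in\operatorname{supp}\alpha^*$ and are unchanged for the other $j\in E$.

In both regimes, $w(M+z_n)$ converges to the probability of a polyhedron with nonempty interior under a positive density. This limit is positive and depends only on $z$. Passing to subsequences gives (7). ∎

### 8.2 Proof of Theorem 4

**Step 1: the selection event.** Take $E=\{1,\dots,L-1\}$. Write $x_j=W_{j1}-\beta_0W_{j2}$ and $d_j=W_{j2}$. Then we may take $(x,d)=(x_L,d_L)$, and $b$ consists of the other rows.

Put $\Delta=\widehat\beta-\beta_0$ and $a=\sum_{j\in E}s_jd_j$. On $\mathcal E$, the residual in (2) has entries $\lambda s_j$ for $j\in E$. Its last entry $x-d\Delta$ has absolute value at most $\lambda$, and the residual is orthogonal to $W_2$. Hence, up to a null set,
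$$
\mathcal E=\{|d|>|a|,\ \Delta\in I(b)\},\qquad \Delta=\frac xd+\frac{\lambda a}{d^2},
$$
where
$$
I(b)=\{\Delta:\ s_j(x_j-d_j\Delta)>\lambda\text{ for all }j\in E\}.
$$
For almost every $b$, we have $a\ne0$ and the open interval $I(b)$ is bounded on at least one side.

**Step 2: for some covariances, $T$ determines the sign of $d$.** Fix such a $b$, and suppose $I(b)\subset(-\infty,\overline\Delta)$. On $\mathcal E$ we have $x=d\Delta-\lambda a/d$ and $|\lambda a/d|<\lambda$. For $\rho>0$ it follows that
$$
T>d(1-\rho\overline\Delta)-\rho\lambda\quad\text{if }d>|a|,\qquad T<d(1-\rho\overline\Delta)+\rho\lambda\quad\text{if }d<-|a| .
$$
So $\operatorname{sign}T=\operatorname{sign}d$ on $\mathcal E$ for all sufficiently small $\rho>0$. If $I(b)$ is bounded below, the same argument applies to small $\rho<0$.

**Step 3: an exact test is exact given that sign.** Let $\varphi$ be an exact level-$u$ test. By sufficiency, we may take it to be a function of $(W,v)$. Under the null, define
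$$
g(b;\pi,\Sigma)=\mathbb E\{(\varphi-u)\mathbb I(\mathcal E)\mid b\},\qquad g_+(b;\pi,\Sigma)=\mathbb E\{(\varphi-u)\mathbb I(\mathcal E,\ d>0)\mid b\}.
$$
Both are integrals of bounded functions against the normal–Wishart density of $(x,d,v)$. They are therefore real analytic in $(\pi,\Sigma)$, which ranges over a connected open set.

The mean of $b$ is unrestricted. So completeness gives $g=0$ for almost every $b$, at each $(\pi,\Sigma)$. By continuity and a countable dense set of parameter values, for almost every $b$ we have $g=0$ at all $(\pi,\Sigma)$. Fix such a $b$.

For each $\Sigma$, the statistic $T$ is complete and sufficient for $\pi$. Hence $\mathbb E\{(\varphi-u)\mathbb I(\mathcal E)\mid T,b\}=0$. By Step 2, $g_+$ vanishes for all $\pi$ and an open set of $\Sigma$. By analyticity, it vanishes identically. Completeness then gives, at every $\Sigma$,
$$
\mathbb E\{(\varphi-u)\mathbb I(\mathcal E,\ d>0)\mid T,b\}=\mathbb E\{(\varphi-u)\mathbb I(\mathcal E,\ d<0)\mid T,b\}=0 . \tag{15}
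$$

**Step 4: the loss of power.** Return to the fixed alternative, and take $\mu>0$ without loss of generality. Averaging $\varphi$ over $v$ at this $\Sigma$ gives a function of $W$ that has the same power and satisfies (15). Maximizing power subject to (15) is a problem that does not involve $n$. By the Neyman–Pearson lemma, the maximum is attained by using separate thresholds for $x$ on $\{d>0\}$ and $\{d<0\}$.

The oracle test maximizes power subject only to the sum of the two constraints in (15). It uses a single threshold for $x$ given $(T,b)$. The likelihood ratio is strictly increasing in $x$, so this maximizer is unique on $\mathcal E$ up to null sets. It suffices to show that it violates (15).

The set of $b$ with $1/\rho\in I(b)$ is open and nonempty. For such $b$ and any $T$, along the line $d=T+\rho x$ we have $\Delta\to1/\rho$ and $|d|\to\infty$ as $x\to\pm\infty$. So both $\mathcal E\cap\{d>0\}$ and $\mathcal E\cap\{d<0\}$ have positive conditional probability. One of these sets lies entirely to the right of the other. A single threshold therefore has rejection probability $0$ or $1$ on at least one of them, which violates (15).

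The constrained maximum is thus strictly below the oracle's power, by an amount that does not depend on $n$. ∎
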